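\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PW}{\mathrm{PW}}

\begin{document}

\begin{center}
{\bf\Large A thermodynamic limit for extremal systems of points\\[1mm]
on spheres and closed manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the logarithm of the maximal interpolation determinant on a
sphere, or on any closed Riemannian manifold, has a limit per point, and that
this limit depends only on the dimension. The same holds at every sampling
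ratio, and for all positive moments of the determinant. In dimension at least
two, Hadamard's bound is missed by an exponential factor. We characterize the
oversampling ratio at which the loss disappears, and compute it in dimensions
$8$ and $24$. The proof uses a regularization of the determinant and a
subadditivity argument. These replace the product formula and the
electrostatics available in one complex variable \cite{SS,BS,LS}.
\end{abstract}

\section{Introduction}

To interpolate on a sphere by polynomials of high degree one must choose $D$
nodes, where $D$ is the dimension of the polynomial space. A classical choice
is to maximize the determinant of the interpolation problem. The maximizers are
called Fekete points or \emph{extremal systems}, and they have been computed
and used extensively \cite{Re,SW}. The definition makes sense on any closed
manifold, with Laplace eigenfunctions in place of polynomials. With the natural
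normalization the maximal Gram determinant lies between $e^{-D}$ and
$e^{o(D)}$, by averaging and by Hadamard's inequality. Its logarithm is thus at
most extensive, like the ground state energy of $D$ particles, and the question
is whether it has a limit per particle.

For polynomials in one complex variable the corresponding question is well
understood. The determinant is a product of distances, so one deals with a
Coulomb gas, and the term of order $D$ is known to exist at zero and at
positive temperature \cite{SS,BS,LS}.

In real dimension two or more there is no product formula. Extremal systems are
known to be equidistributed \cite{MO,BBW,OP}, by density theorems for sampling
or by pluripotential theory. These methods are insensitive to factors $e^{cD}$
in the determinant, and to our knowledge the existence of the limit was open
even on $S^2$. The difficulty is that the interaction involves all the points
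at once and is singular. Two good configurations, placed side by side, may have
a joint determinant which is arbitrarily small.

In this paper we show that the singularity can be removed at a cost per point
which is small uniformly in $D$. The regularized energy decouples across
corridors, and the block construction of Ruelle and Lanford \cite{Ru,La} then
applies. We obtain a limit which depends only on the dimension. It is strictly
negative in dimension at least two, and on $S^2$ it lies in $(-0.244,0)$. We do
not determine its exact value. The proof also covers systems of $\theta D$
points for any $\theta>0$, which for $\theta\ge1$ are the exact D-optimal
designs of statistics \cite{Pu}, as well as all positive temperatures.

The paper has three more sections. Section 2 contains the facts about Gram
determinants that we need, including the regularization. In Section 3 we
describe the spaces of eigenfunctions and prove the decoupling estimates. In
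Section 4 we prove the limit theorems, first in Euclidean space and then on
manifolds, and we determine when the trivial upper bound is attained.

\section{Regularized determinants}

Let $X=(v_1,\dots,v_N)$ be a list of vectors in a real Hilbert space.
Repetitions are allowed, and $X\cup Y$ denotes concatenation. The Gram matrix
and the frame operator,
$$
G(X)=\bigl(\langle v_i,v_j\rangle\bigr)_{i,j},\qquad
F(X)=\sum_i\langle v_i,\cdot\,\rangle\,v_i ,
$$
have the same nonzero eigenvalues. Let $e_m(X)$ be the $m$-th elementary
symmetric function of these eigenvalues. If $G_S$ denotes the principal
submatrix with index set $S$, then
\begin{equation}\label{esym}
e_m(X)=\sum_{|S|=m}\det G_S ,\qquad \det(1+zG(X))=\sum_m z^me_m(X).
\end{equation}
For $z>0$ we set
$$
\Phi_z(X)=\log\det(1+zG(X)).
$$

\begin{lemma}\label{basic}
\begin{enumerate}
\item We have $\Phi_z(X)\le\Phi_z(X\cup Y)\le\Phi_z(X)+\Phi_z(Y)$.
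\item If $X'=(v_1',\dots,v_N')$, then
$|\Phi_z(X)-\Phi_z(X')|\le\sqrt z\,\sum_i\|v_i-v_i'\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality holds because $F(X)\le F(X\cup Y)$. The second is
Fischer's inequality for the positive matrix $1+zG(X\cup Y)$.

For part 2, let $A$ and $A'$ be the operators with columns $v_i$ and $v_i'$,
and let $s_i$ and $s_i'$ be their singular values in decreasing order. Then
$\Phi_z(X)=\sum_i\log(1+zs_i^2)$, and the function $s\mapsto\log(1+zs^2)$ has
Lipschitz constant $\sqrt z$. By Mirsky's inequality for the trace norm
\cite{Bh},
$$
\sum_i|s_i-s_i'|\le\tr|A-A'|\le\sum_i\|v_i-v_i'\| . \qedhere
$$
\end{proof}

Let now $\sigma$ be a probability measure with full support on a compact metric
space $M$, and let $v:M\to\bR^D$ be continuous, with
\begin{equation}\label{iso}
\int v(x)v(x)^{\top}d\sigma(x)=\frac1D\,I,\qquad \|v(x)\|^2\le2 .
\end{equation}
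We identify $X=(x_1,\dots,x_N)\in M^N$ with the list of the vectors $v(x_i)$.
The quantity that we study is
$$
V(X)=e_r(X),\qquad r=\min(N,D).
$$
Thus $V=\det G$ if $N\le D$, and $V=\det F$ if $N\ge D$. For $0<\beta\le\infty$
we write $\|\cdot\|_{\beta,N}$ for the norm, or quasi-norm, of
$L^\beta(M^N,\sigma^{\otimes N})$. In particular $\|V\|_{\infty,N}$ is the
maximum of $V$. We put
$$
T=1/\beta,\qquad b=\max(1,T),
$$
so that $\|\cdot\|_{\beta,N}^{1/b}$ is subadditive.

The function $z^{-r}e^{\Phi_z}$ decreases to $V$ as $z\to\infty$. No lower
bound for their ratio holds pointwise, since $V$ may vanish. The next
proposition gives one for the ratio of their norms. The average over a new
point in its proof is the one used in volume sampling \cite{DRVW}.

\begin{proposition}\label{reg}
Assume \eqref{iso}. For all $N$, $\beta$ and $z$,
$$
0\le\log\|e^{\Phi_z}\|_{\beta,N}-r\log z-\log\|V\|_{\beta,N}
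\le3b\sqrt{ND}\;z^{-1/(2b)} .
$$
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{esym}. For the second we compare
$e_{r-j}$ with $e_r$ by discarding $j$ points and drawing them again.

Let $Y\in M^n$ and $m<D$, and suppose that $e_m(Y)>0$. For a set $S$ of $m$
indices with $\det G_S>0$, let $u_S(x)$ be the squared distance from $v(x)$ to
the span of the vectors indexed by $S$. By \eqref{iso} we have $0\le u_S\le2$
and $\int u_S\,d\sigma=(D-m)/D$. Keeping in \eqref{esym} only the minors which
contain $x$, we get
$$
e_{m+1}(Y\cup x)\ge\sum_Su_S(x)\det G_S=u(x)\,e_m(Y),
$$
where $u$ is a convex combination of the $u_S$. The $L^\beta(\sigma)$ norm of
$u$ is at least $((D-m)/2D)^b$. For $\beta\ge1$ this follows from H\"older's
inequality, and for $\beta<1$ from $u^\beta\ge u/2$. Hence
$$
\|e_{m+1}\|_{\beta,n+1}\ge\Bigl(\frac{D-m}{2D}\Bigr)^b\|e_m\|_{\beta,n}.
$$
Apply this $j$ times, starting from $(m,n)=(r-j,N-j)$. Since $D\ge r$,
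\begin{equation}\label{add}
\|e_{r-j}\|_{\beta,N-j}^{1/b}\le\frac{(2D)^j}{j!}\,\|V\|_{\beta,N}^{1/b}.
\end{equation}

A set of $r-j$ indices omits at least $j$ of the $N$ indices. Therefore
$e_{r-j}(X)\le\sum_Ye_{r-j}(Y)$, where $Y$ runs over the
$\binom Nj\le N^j/j!$ sublists of $X$ of length $N-j$. With \eqref{esym} and
\eqref{add} this gives
$$
\|z^{-r}e^{\Phi_z}\|_{\beta,N}^{1/b}
\le\sum_{j=0}^rz^{-j/b}\|e_{r-j}\|_{\beta,N}^{1/b}
\le\|V\|_{\beta,N}^{1/b}\sum_{j\ge0}\frac{(2NDz^{-1/b})^j}{(j!)^2}.
$$
We conclude with $\sum_jy^j/(j!)^2\le e^{2\sqrt y}$ and $2\sqrt2<3$.
\end{proof}

\section{Spaces of eigenfunctions}

\subsection{Kernels and configurations}

\noindent{\bf Euclidean space:} Let $B\subset\bR^d$ be the closed ball of
\emph{volume one} centered at the origin. We use the Fourier transform
$\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Let $\PW$ be the space of real
$f\in L^2(\bR^d)$ with $\hat f$ supported in $B$. Its reproducing kernel is
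$k(x-y)$, where
$$
k(x)=\int_Be^{2\pi ix\cdot\xi}\,d\xi,\qquad |k(x)|\le C(1+|x|)^{-(d+1)/2}.
$$
The function $k$ is radial and we also regard it as a function of $|x|$. To
$x\in\bR^d$ we attach the unit vector $k(\cdot-x)$. This defines $G$, $F$ and
$\Phi_z$ for lists of points of $\bR^d$. We set
$$
\tau(R)=\Bigl(\int_{|x|>R}k(x)^2dx\Bigr)^{1/2},
$$
which is positive and tends to $0$ as $R\to\infty$.

\medskip
\noindent{\bf Manifolds:} Let $(M,g)$ be a smooth closed connected Riemannian
manifold of dimension $d$. We scale $g$ so that the Riemannian measure $\sigma$
has mass one. Let $E_\lambda$ be the span of the Laplace eigenfunctions with
eigenvalue at most $\lambda^2$, and let $D=\dim E_\lambda$. On the round sphere
these are the spaces of polynomials of bounded degree. Given an orthonormal
basis $\varphi_1,\dots,\varphi_D$ of $E_\lambda$, we put
$$
v(x)=D^{-1/2}\bigl(\varphi_1(x),\dots,\varphi_D(x)\bigr),\qquad
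k_\lambda(x,y)=\langle v(x),v(y)\rangle .
$$
For $N=D$ we have $V(X)=D^{-D}\det(\varphi_a(x_i))^2$, and the maximizers of
$V$ are the extremal systems.

\medskip
\noindent{\bf Microscopic scale:} Let $M_\lambda$ be the manifold $M$ with all
lengths multiplied by $\ell=D^{1/d}$. Its volume element is $dx=D\,d\sigma$.
From now on $\dist$ is the distance of $M_\lambda$. We have
\begin{equation}\label{res}
\int_{M_\lambda}v(x)v(x)^{\top}dx=I .
\end{equation}
Hence the functions $k_\lambda(x,\cdot)\in L^2(M_\lambda)$ have the same inner
products as the vectors $v(x)$.

\medskip
\noindent{\bf Local Weyl law:} The only spectral input is the following
standard consequence of H\"ormander's asymptotic formula for the spectral
function \cite{Ho}. For every $R$,
\begin{equation}\label{weyl}
\lim_{\lambda\to\infty}\ \sup_{\dist(x,y)\le R}
\bigl|k_\lambda(x,y)-k(\dist(x,y))\bigr|=0 .
\end{equation}
In particular $\|v(x)\|\to1$ uniformly, and \eqref{iso} holds for large
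$\lambda$.

\subsection{Decoupling estimates}

By \eqref{res} and \eqref{weyl}, uniformly in $x$,
$$
\int_{\dist(x,y)>R}k_\lambda(x,y)^2dy
=k_\lambda(x,x)-\int_{\dist(x,y)\le R}k_\lambda(x,y)^2dy
\longrightarrow\tau(R)^2 .
$$
Thus there is a $\lambda_0(R)$ such that
\begin{equation}\label{tail}
\int_{\dist(x,y)>R}k_\lambda(x,y)^2dy\le4\tau(R)^2
\qquad\text{for all $x$ and all }\lambda\ge\lambda_0(R).
\end{equation}
The two lemmas below hold however the points cluster within a list.

\begin{lemma}\label{decouple}
Let $X_1,\dots,X_K$ be lists with $N$ points in all, in $\bR^d$ or in
$M_\lambda$ with $\lambda\ge\lambda_0(R)$. If points of different lists are at
distance greater than $2R$, then
$$
\Phi_z(X_1\cup\dots\cup X_K)\ge\sum_j\Phi_z(X_j)-4\sqrt z\,\tau(R)N .
$$
\end{lemma}

\begin{proof}
Replace the kernel function attached to each point by its restriction to the
ball of radius $R$ around that point. Each vector moves by at most $2\tau(R)$.
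Truncated vectors from different lists are orthogonal, so $\Phi_z$ is additive
for them. Now apply Lemma \ref{basic}(2) to the union and to each list.
\end{proof}

\begin{definition}
An \emph{$\eta$-cube of side $a$} is a map $\psi:[0,a]^d\to M$ which extends to
a smooth embedding of an open neighborhood of $[0,a]^d$ on which
$\|\psi^*g-I\|\le\eta$. We write $\psi_\lambda(y)=\psi(y/\ell)$.
\end{definition}

\begin{lemma}\label{flat}
For every $\varepsilon>0$ there is an $\eta>0$ with the following property. If
$\psi$ is an $\eta$-cube of side $a$ and $\lambda$ is large enough, then
$$
|\Phi_z(\psi_\lambda(Y))-\Phi_z(Y)|\le\sqrt z\,\varepsilon n
$$
for all $n$ and all lists $Y$ of $n$ points in $[0,a\ell]^d$.
\end{lemma}

\begin{proof}
Choose $R$ such that $\tau=\tau(R)\le\varepsilon/4$. For large $\lambda$ the
map $\psi_\lambda$ embeds the $R$-neighborhood of $[0,a\ell]^d$ in $M_\lambda$.
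Let $J$ be its Jacobian, and for $y\in[0,a\ell]^d$ define $w_y\in L^2(\bR^d)$
by
$$
w_y(u)=\mathbf 1_{\{|u-y|\le R\}}\,
k_\lambda(\psi_\lambda(y),\psi_\lambda(u))\,J(u)^{1/2}.
$$
Let $\tilde w_y$ be the restriction of $k_\lambda(\psi_\lambda(y),\cdot)$ to
the image of the ball $\{|u-y|\le R\}$. The families $(w_y)$ and $(\tilde w_y)$
have the same inner products.

We have $J=1+O(\eta)$. For $|u-y|\le R$ and $\lambda$ large, the distance
between $\psi_\lambda(y)$ and $\psi_\lambda(u)$ is $(1+O(\eta))|u-y|$. So by
\eqref{weyl}, if $\eta$ is small in terms of $R$ and $\lambda$ is large, then
for all $y$
$$
\bigl\|w_y-\mathbf 1_{\{|\cdot-y|\le R\}}k(\cdot-y)\bigr\|\le\tau^2,\qquad
k_\lambda(\psi_\lambda(y),\psi_\lambda(y))\le1+\tau^2 .
$$
It follows that $\|w_y-k(\cdot-y)\|\le2\tau$ and $\|w_y\|^2\ge1-3\tau^2$. The
last bound gives
$\|k_\lambda(\psi_\lambda(y),\cdot)-\tilde w_y\|^2\le4\tau^2$. Two applications
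of Lemma \ref{basic}(2) finish the proof.
\end{proof}

\section{Limit theorems for determinants}

\subsection{Preliminaries}

Fix $z>0$ and $0<\beta\le\infty$, and recall that $T=1/\beta$. For a compact
set $\Omega$ of positive volume $|\Omega|$, in $\bR^d$ or in $M_\lambda$, let
$$
P(n,\Omega)=T\log\Bigl(\frac1{n!}\int_{\Omega^n}e^{\beta\Phi_z(X)}dX\Bigr).
$$
For $\beta=\infty$ this means $\max_{\Omega^n}\Phi_z$. We use three properties
of $P$. The first two are obtained by sorting the configurations according to
the number of points in each of the sets $\Omega_j$.

\medskip
\noindent{\bf (a) Covering.} If $\Omega\subset\Omega_1\cup\dots\cup\Omega_K$,
then Lemma \ref{basic}(1) gives
\begin{equation}\label{cover}
P(N,\Omega)\le\max_{n_1+\dots+n_K=N}\sum_jP(n_j,\Omega_j)+TK\log(N+1).
\end{equation}

\noindent{\bf (b) Gluing.} Let $\Omega_1,\dots,\Omega_K\subset\Omega$ be at
mutual distance greater than $2R$, and let $N=\sum_jn_j$. On $M_\lambda$ assume
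that $\lambda\ge\lambda_0(R)$. Then Lemma \ref{decouple} gives
\begin{equation}\label{glue}
P(N,\Omega)\ge\sum_jP(n_j,\Omega_j)-4\sqrt z\,\tau(R)N .
\end{equation}

\noindent{\bf (c) Changing the number of points.} Let
$h(\theta)=\theta-\theta\log\theta$, with $h(0)=0$. Let $Q(n,\Omega)$ be the
logarithm of the $L^\beta$ norm of $e^{\Phi_z}$ for the uniform probability on
$\Omega^n$, with $Q=P$ if $\beta=\infty$. By Stirling's formula
\begin{equation}\label{stirling}
P(n,\Omega)=Q(n,\Omega)+T|\Omega|\,h(n/|\Omega|)+O(T\log(n+2)).
\end{equation}
We have $Q(0,\Omega)=0$, and in $\bR^d$ Lemma \ref{basic}(1) gives
\begin{equation}\label{lip}
0\le Q(n+1,\Omega)-Q(n,\Omega)\le\log(1+z).
\end{equation}

\subsection{Euclidean space}

Let $\Lambda_L=[0,L]^d$. Existence and concavity of the limit follow together
from one midpoint inequality between upper and lower limits. This is Lanford's
argument \cite{La}, in the form with corridors found in \cite{LPS,OR}.

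\begin{proposition}\label{euclid}
There is a continuous concave function $p_z:[0,\infty)\to\bR$, depending only
on $d$, $\beta$ and $z$, such that
$$
L^{-d}P(n,\Lambda_L)-p_z(n/L^d)\longrightarrow0\qquad(L\to\infty),
$$
uniformly for $n/L^d$ in bounded sets.
\end{proposition}

\begin{proof}
Let $\overline p(\theta)$ and $\underline p(\theta)$ be the upper and lower
limits of $L^{-d}P(\lfloor\theta L^d\rfloor,\Lambda_L)$. By \eqref{stirling}
and \eqref{lip} they are finite and continuous in $\theta$, and they do not
change if the number of points is altered by $o(L^d)$.

Fix $\theta_1,\theta_2\ge0$ and $m\ge1$. As $L\to\infty$, the cube $\Lambda_L$
contains $2q\sim L^d/(m+\sqrt m)^d$ translates of $\Lambda_m$ at mutual
distance at least $\sqrt m$. Put $n_1=\lfloor\theta_1m^d\rfloor$ points in $q$
of them, and $n_2=\lfloor\theta_2m^d\rfloor$ points in the others. The overall
density tends to
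$$
\theta^{(m)}=\frac{n_1+n_2}{2(m+\sqrt m)^d}.
$$
By \eqref{glue} with $R=\sqrt m/3$,
$$
\underline p(\theta^{(m)})\ge
\frac{P(n_1,\Lambda_m)+P(n_2,\Lambda_m)}{2(m+\sqrt m)^d}
-4\sqrt z\,\tau(\sqrt m/3)\,\theta^{(m)} .
$$
Let $m\to\infty$ along a sequence which realizes $\overline p(\theta_1)$. We
obtain
$$
\underline p\Bigl(\frac{\theta_1+\theta_2}2\Bigr)\ge
\frac{\overline p(\theta_1)+\underline p(\theta_2)}2 .
$$
The case $\theta_1=\theta_2$ shows that $\underline p=\overline p$. The common
value $p_z$ is continuous and midpoint concave, hence concave. The uniformity
follows from \eqref{stirling} and \eqref{lip}.
\end{proof}

\subsection{Closed manifolds}

\begin{theorem}\label{main}
For every $d\ge1$ and $0<\beta\le\infty$ there is a continuous function
$s_{d,\beta}:(0,\infty)\to\bR$ with the following property. On every closed
connected Riemannian manifold of dimension $d$, if $\lambda\to\infty$ and
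$N/D\to\theta$, then
$$
\frac1D\log\|V\|_{\beta,N}\longrightarrow s_{d,\beta}(\theta).
$$
The function $s_{d,\beta}+Th$ is concave on $(0,1]$ and on $[1,\infty)$. In
particular, writing $s_d=s_{d,\infty}$, every extremal system $X$ satisfies
$$
\det G(X)=\exp\bigl((s_d(1)+o(1))D\bigr).
$$
\end{theorem}

\begin{proof}
We first show that, for fixed $z$,
\begin{equation}\label{claim}
D^{-1}P(N,M_\lambda)\longrightarrow p_z(\theta).
\end{equation}
Let $\varepsilon>0$ be small and take $\eta\le\varepsilon$ as in Lemma
\ref{flat}. Let $\psi$ be an $\eta$-cube of side $a$ and let
$\Omega\subset M_\lambda$ be its image. The Jacobian of $\psi_\lambda$ is
$1+O(\eta)$. So for large $\lambda$ and all $n$,
\begin{equation}\label{compare}
|P(n,\Omega)-P(n,\Lambda_{a\ell})|\le C\varepsilon n ,
\end{equation}
where $C$ depends only on $d$, $\beta$ and $z$.

Cover $M$ by finitely many normal charts in which the metric is within $\eta$
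of the identity. Cut $M$ into finitely many Jordan measurable pieces, each with
closure in one chart, and use a fine grid in each chart. The grid cubes which
meet the corresponding piece form a finite family of $\eta$-cubes covering $M$.
The grid cubes contained in the corresponding piece, slightly shrunk, form a
family of disjoint $\eta$-cubes. For both families the sides $a_j$ satisfy
$$
\alpha:=\sum_ja_j^d=1+O(\varepsilon).
$$
The families do not depend on $\lambda$.

\medskip
\noindent(a) \emph{Upper bound.} Apply \eqref{cover} to the covering family,
and let $(n_j)$ realize the maximum. The ratios $n_j/(a_j^dD)$ remain bounded.
By \eqref{compare}, Proposition \ref{euclid} and the concavity of $p_z$,
\begin{align*}
D^{-1}P(N,M_\lambda)
&\le\sum_ja_j^d\,p_z\Bigl(\frac{n_j}{a_j^dD}\Bigr)+C\varepsilon\theta+o(1)\\
&\le\alpha\,p_z(\theta/\alpha)+C\varepsilon\theta+o(1).
\end{align*}

\noindent(b) \emph{Lower bound.} Apply \eqref{glue} to the disjoint family,
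with integers $n_j\sim Na_j^d/\alpha$ of sum $N$. The distances between the
cubes in $M_\lambda$ tend to infinity, so $R$ may be taken arbitrarily large.
Hence
$$
D^{-1}P(N,M_\lambda)\ge\alpha\,p_z(\theta/\alpha)-C\varepsilon\theta-o(1).
$$
Letting $\varepsilon\to0$ in (a) and (b) proves \eqref{claim}.

\medskip
\noindent(c) \emph{Removal of the regularization.} Put
$$
s^{(z)}(\theta)=p_z(\theta)-Th(\theta)-\min(\theta,1)\log z .
$$
By \eqref{claim}, \eqref{stirling} and Proposition \ref{reg}, the upper and
lower limits of $D^{-1}\log\|V\|_{\beta,N}$ both lie in the interval
$$
\bigl[\,s^{(z)}(\theta)-3b\sqrt\theta\,z^{-1/(2b)},\ s^{(z)}(\theta)\,\bigr].
$$
This holds for every $z$. The two limits are therefore finite and equal, and
their value is
\begin{equation}\label{formula}
s_{d,\beta}(\theta)=\lim_{z\to\infty}s^{(z)}(\theta),
\end{equation}
which does not depend on $M$. The convergence in \eqref{formula} is locally
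uniform in $\theta$. Continuity and the two concavity statements follow from
those of $p_z$.
\end{proof}

\begin{remark}
For $N=D$ and $\beta=1$, the probability measure with density proportional to
$V$ is the harmonic ensemble \cite{BMO}. Its normalization is
$\|V\|_{1,D}=D!/D^D$, so $s_{d,1}(1)=-1$. Theorem \ref{main} gives the free
energy of the same gas at all other temperatures, where it is no longer
determinantal.
\end{remark}

\subsection{Tight frames and the critical ratio}

In this section $\beta=\infty$. Since $\tr F(X)=(1+o(1))N$, the inequality of
arithmetic and geometric means gives
\begin{equation}\label{amgm}
s_d(\theta)\le\log\theta\qquad(\theta\ge1).
\end{equation}
The number $e^{s_d(\theta)}/\theta$ is the limiting D-efficiency of the best
design with $\theta D$ points. We determine when it equals one.

\begin{definition}
A countable family $\Xi$ of points of $\bR^d$, with repetitions allowed, is
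\emph{$\theta$-tight} if $\sum_{x\in\Xi}f(x)^2=\theta\int f^2$ for all
$f\in\PW$.
\end{definition}

Equivalently, the exponentials $e^{2\pi ix\cdot\xi}$, $x\in\Xi$, form a tight
frame of $L^2(B)$ with bound $\theta$. Local limits in Paley--Wiener spaces are
also used by Huang \cite{Hu}, to study the redundancy of sampling and cubature.

\begin{theorem}\label{tight}
Let $\theta\ge1$. Equality holds in \eqref{amgm} if and only if a
$\theta$-tight family exists.
\end{theorem}

\begin{proof}
(a) Let $\Xi$ be $\theta$-tight. Then $\sum_{x\in\Xi}k(x-y)^2=\theta$ for all
$y$. In particular the number of points of $\Xi$ in a unit ball is uniformly
bounded. Integrating the identity over $y\in\Lambda_L$ and using the decay of
$k$, we find that $Y=\Xi\cap\Lambda_L$ has $n=(\theta+o(1))L^d$ points.

We have $F(Y)\le\theta$, so the eigenvalues of $G(Y)$ lie in $[0,\theta]$.
Their sum is $n$. By the concavity of the logarithm,
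$\Phi_z(Y)\ge(n/\theta)\log(1+z\theta)$. Hence
$p_z(\theta)\ge\log(1+z\theta)$, and \eqref{formula} gives
$s_d(\theta)\ge\log\theta$.

\medskip
\noindent(b) Suppose that $s_d(\theta)=\log\theta$. By Theorem \ref{main} we
may work on the flat torus, so that $M_\lambda=\bR^d/\ell\mathbb Z^d$. Let $X$
maximize $V$ among lists of $N=\lceil\theta D\rceil$ points, and let
$\theta t_1,\dots,\theta t_D$ be the eigenvalues of $F(X)$. Then
$\sum_a(t_a-1-\log t_a)=o(D)$. For each $\varepsilon>0$ there is a
$C_\varepsilon$ with $|t-1|\le\varepsilon+C_\varepsilon(t-1-\log t)$ for all
$t>0$. So the operator $A=F(X)-\theta I$ satisfies $\tr|A|=o(D)$.

Let $y$ be uniformly distributed on $M_\lambda$, and let $\Xi_\lambda$ be the
periodic lift of $X-y$ to $\bR^d$. This is a stationary point process with
intensity $N/D$. Along a subsequence it converges in law, for the vague
topology, to a stationary point process $\Xi$ with intensity at most $\theta$.

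Fix $u,u'\in\bR^d$. By the Cauchy--Schwarz inequality and \eqref{res},
$$
\mathbb E\,\bigl|\langle v(y+u),A\,v(y+u')\rangle\bigr|\le D^{-1}\tr|A|=o(1).
$$
The inner product equals
$$
\sum_{x\in X}k_\lambda(x-y,u)\,k_\lambda(x-y,u')-\theta k_\lambda(u,u').
$$
Let $\chi:\bR^d\to[0,1]$ be continuous with compact support, and equal to $1$
within distance $R$ of $u$ and of $u'$. By \eqref{tail} and the Cauchy--Schwarz
inequality, inserting the factor $\chi(x-y)$ changes the sum by at most
$4\tau(R)^2N/D$ in mean. We can then replace $k_\lambda$ by $k$, using
\eqref{weyl}, and pass to the limit with Fatou's lemma. This gives
$$
\mathbb E\,\Bigl|\sum_{x\in\Xi}\chi(x)k(x-u)k(x-u')-\theta k(u-u')\Bigr|
\le4\theta\tau(R)^2 .
$$
Since $\mathbb E\sum_{x\in\Xi}k(x-u)^2\le\theta$, we may let $R\to\infty$.
Thus, almost surely,
$$
\sum_{x\in\Xi}k(x-u)k(x-u')=\theta k(u-u')\qquad
\text{for all }u,u'\in\mathbb Q^d .
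$$
For such a realization the tightness identity holds on the span of the
functions $k(\cdot-u)$, $u\in\mathbb Q^d$. This span is dense in $\PW$ and
point evaluations are continuous, so the identity extends to $\PW$.
\end{proof}

Let $\delta_d$ be the largest density of a lattice packing of balls in $\bR^d$.
Let $\delta_d^{\rm LP}$ be the linear programming bound of Cohn and Elkies
\cite{CE}, namely the infimum of $f(0)/\hat f(0)$ over the real even Schwartz
functions with $\hat f\ge0$, $\hat f(0)>0$ and $f\le0$ outside $2B$. It is
known that
$$
\delta_8^{\rm LP}=\delta_8=\frac{\pi^4}{384},\qquad
\delta_{24}^{\rm LP}=\delta_{24}=\frac{\pi^{12}}{12!},
$$
see \cite{Vi,CKMRV}. The lower bound in the next theorem is a Euclidean form of
the linear programming argument which Yudin and Gorbachev applied to exact
spherical designs, see the account in \cite[Section 1.2]{XX}.

\begin{theorem}\label{threshold}
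There is a number $\theta_d\ge1$ such that equality holds in \eqref{amgm}
exactly when $\theta\ge\theta_d$. It satisfies
$$
1/\delta_d^{\rm LP}\le\theta_d\le1/\delta_d .$$
In particular $\theta_1=1$, $\theta_2\le2\sqrt3/\pi$, $\theta_8=384/\pi^4$ and
$\theta_{24}=12!/\pi^{12}$.
\end{theorem}

\begin{proof}
The set of $\theta\ge1$ for which equality holds is closed, since $s_d$ is
continuous. If $\Xi$ is $\theta$-tight and $0<c<1$, then $c\,\Xi$ is
$c^{-d}\theta$-tight, because $f(c\,\cdot)\in\PW$ whenever $f\in\PW$. If the
translates of $B$ by a lattice $\Gamma$ form a packing of density $\delta_d$,
then the dual lattice is $(1/\delta_d)$-tight, by Parseval's identity on
$\bR^d/\Gamma$. By Theorem \ref{tight} the set is thus a half-line
$[\theta_d,\infty)$ with $\theta_d\le1/\delta_d$.

For the lower bound let $\Xi$ be $\theta$-tight and let $0<\eta<1/2$. Choose a
real Schwartz function $\varphi\ne0$ with spectrum in $\eta B$, and put
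$w=\varphi^2$. For $\zeta\in2(1-\eta)B$ the two functions
$\varphi(x)e^{\pm\pi i\zeta\cdot x}$ have spectrum in $B$. Polarizing the
tightness identity, we get
$$
W(\zeta):=\sum_{x\in\Xi}w(x)e^{-2\pi i\zeta\cdot x}=\theta\,\hat w(\zeta)
\qquad\text{for }\zeta\in2(1-\eta)B .
$$
The spectrum of $w$ lies in $2\eta B\subset B$, so we also have
$\sum_{x\in\Xi}w(x)^2=\theta\int w^2$.

Let $f$ be as in the definition of $\delta_d^{\rm LP}$, and let
$f_\eta=f(\cdot/(1-\eta))$. Then $\hat f_\eta\ge0$, and $f_\eta\le0$ outside
$2(1-\eta)B$. Therefore
\begin{align*}
\hat f_\eta(0)\,\theta\int w^2
&\le\sum_{x,x'\in\Xi}w(x)w(x')\hat f_\eta(x-x')=\int f_\eta|W|^2\\
&\le\theta^2\int f_\eta|\hat w|^2
\le\theta^2\Bigl(\max_{2\eta B}f_\eta\Bigr)\int w^2 .
\end{align*}
Dividing by $\theta\int w^2$ and letting $\eta\to0$, we obtain
$\theta\ge\hat f(0)/f(0)$.
\end{proof}

\begin{corollary}\label{gap}
For $d\ge2$ the constant of extremal systems satisfies
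$$
-1<\frac{1-\delta_d}{\delta_d}\,\log(1-\delta_d)\le s_d(1)<0 .
$$
In particular $-0.244<s_2(1)<0$.
\end{corollary}

\begin{proof}
Suppose that $s_d(1)=0$. By Theorem \ref{tight} there is a $1$-tight family
$\Xi$. Taking $f=k(\cdot-x)$ with $x\in\Xi$ shows that the unit vectors
$k(\cdot-x)$ are pairwise orthogonal. They are also complete, so $L^2(B)$ has
an orthogonal basis of exponentials. For a ball in dimension $d\ge2$ no such
basis exists \cite{IKP}. Hence $s_d(1)<0$.

For $N\ge D$ the first formula in \eqref{esym} gives
$\|V\|_{\infty,N}\le\binom ND\|V\|_{\infty,D}$. By Theorem \ref{main} and
Stirling's formula, for $\theta>1$,
$$
s_d(1)\ge s_d(\theta)-\theta\log\theta+(\theta-1)\log(\theta-1).
$$
Take $\theta=1/\delta_d$. Then $s_d(\theta)=\log\theta$ by Theorem
\ref{threshold}, and the right side equals $(\theta-1)\log(1-1/\theta)$, which
exceeds $-1$. For $\delta_2=\pi/\sqrt{12}$ its value is $-0.2437\ldots$
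\end{proof}

\begin{remark}
On $S^2$ we have $D=(t+1)^2$ for polynomials of degree at most $t$. The Gram
matrix of \cite{SW} is formed with the surface measure of mass $4\pi$, and
equals $(D/4\pi)\,G$. In that normalization the logarithm of the maximal
determinant is
$$
D\log\frac D{4\pi}+s_2(1)\,D+o(D).
$$
The exact value of $s_2(1)$ remains open.
\end{remark}

\end{document}
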